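\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}

\title{Shattering without Monotonicity: Inapproximability of Submodular
Sketching and Learning via the VC Dimension of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonnegative submodular function on $m$ items that is monotone, or
symmetric, can be succinctly described and learned from examples within a
factor of $O(\sqrt m)$. Whether anything similar holds for \emph{all}
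nonnegative submodular functions has remained open, with the best factor
known only to lie between $\widetilde\Omega(m^{1/3})$ and $O(m^2)$. We show
that the answer is negative. For every constant $0<\gamma<1$, a factor of
$m^\gamma$ requires $2^{m^{1-\gamma-o(1)}}$ bits, or examples, even if all
values are in $\{0,\ldots,m\}$. For such functions we prove a matching upper
bound for every $\gamma$. For arbitrary real values we improve the factor
attainable with polynomial resources to $O(m^{3/2})$. The lower bound is stated
in terms of the \emph{VC dimension of partitions}. We shatter exponentially many
bundles by means of a new construction of matroids, based on a lattice of
bounded height.
\end{abstract}

\section{Introduction}

Submodular functions model diminishing returns in economics, optimization and
machine learning. Such a function on $m$ items has $2^m$ values, so one would
like to replace it by a \emph{sketch}: a short description from which every
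value can be recovered up to a multiplicative factor. A closely related task
is to \emph{learn} such an approximation from random examples. For
\emph{monotone} functions both tasks can be carried out within a factor of
$O(\sqrt m)$~\cite{GHIM09,BH18}, and the same is true of \emph{symmetric}
functions~\cite{BHI12}. Many natural submodular functions are of neither kind.
Examples include cuts in directed graphs and hypergraphs, and the utility of a
buyer who has a submodular valuation and faces item prices. To our knowledge,
the best lower bound for general nonnegative submodular functions has been the
$\widetilde\Omega(m^{1/3})$ inherited from the monotone case~\cite{BH18}, and
the best upper bound has been $O(m^2)$~\cite{DDSSS13}. In particular, it was
not known \emph{whether dropping monotonicity makes either task any harder}.

We phrase our lower bound using a notion from mechanism design. Mossel,
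Papadimitriou, Schapira and Singer~\cite{MPSS09} studied the VC dimension of
\emph{partitions}, by which they mean pairs of disjoint sets that need not
cover the universe. They used it to show that an approximate solution to a
large problem must contain an exact solution to a problem on a shattered set.
In their setting the universe consists of items and the partitions are
allocations. In ours the universe consists of \emph{bundles}. A function
splits the bundles into those of low value and those of high value, and leaves
the intermediate ones unassigned. If these partitions shatter $N$ bundles,
then an approximate description of the function must record $N$ arbitrary bits
exactly.

The difficulty is to shatter many bundles with a large gap between low and
high. Submodularity forces unions and intersections of low bundles to be low
as well, and these constraints propagate. The construction of Balcan and
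Harvey~\cite{BH18} controls them by making the bundles nearly disjoint, which
keeps the bundles, and hence the gap, small. We work with sets of size nearly
$m$ that overlap substantially, and ask that any $d+1$ of them have few
elements in common. We then approximate all the relevant unions and
intersections by the elements of a lattice \emph{whose height depends only on
$d$}. A lattice of bounded height carries a bounded, strictly submodular
function, and the strictness pays for the approximation errors.

It follows that no factor $m^{\gamma}$ with $\gamma<1$ is attainable with
polynomially many bits or examples. The hard functions take values in
$\{0,\ldots,m\}$, and each is a matroid rank function minus a 0/1-additive
function. For functions with this range we settle the whole tradeoff: the
number of bits, and the number of examples, needed for a factor of $m^\gamma$
is $2^{m^{1-\gamma\pm o(1)}}$, whereas a factor of $m$ is attainable with
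polynomial resources (Theorem~\ref{thm-main}). For unrestricted real values we
do not determine the optimal exponent. We narrow it from $[\frac13,2]$ to
$[1,\frac32]$.

\subsection{Related Work}

Goemans, Harvey, Iwata and Mirrokni~\cite{GHIM09} showed that every monotone
submodular function is within a factor of $\sqrt m$ of the square root of an
additive function. Balcan and Harvey~\cite{BH18} introduced the PMAC model of
learning, gave an $O(\sqrt m)$-factor learner, and proved the
$\widetilde\Omega(m^{1/3})$ lower bound by shattering with matroid rank
functions. The passage from shattering to lower bounds for sketching and
learning follows their argument (see also~\cite{BK18}). The factor
$\widetilde O(\sqrt m)$ extends to all monotone subadditive
functions~\cite{BDFKNR12,BCIW12,CD14}, so our result shows that non-monotone
submodular functions are polynomially harder than these too.

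For non-monotone functions, Balcan, Harvey and Iwata~\cite{BHI12} treated the
symmetric case. Devanur, Dughmi, Schwartz, Sharma and Singh~\cite{DDSSS13}
showed that directed cut functions approximate general functions, normalized
to vanish on $\emptyset$ and $[m]$, within $m^2/4$. Lower bounds of
$\widetilde\Omega(\sqrt m)$ are known for \emph{finding} an approximation with
value queries~\cite{GHIM09,SF11}. These do not rule out short descriptions.
Under the uniform distribution much better learning guarantees are
possible~\cite{RY13,FV13}.

Our construction draws on several earlier ideas. Replacing unions and
intersections by approximate lattice operations, in which long conjunctions
are discarded, is the basis of Razborov's method of
approximations~\cite{Raz85}. Finite lattices are realized inside matroids in
the work of Bonin and de Mier~\cite{BdM08}. Our functions have the two-sided
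form of Schrijver's linking systems~\cite{Sch79}, and for $d=1$ they
correspond to elementary split matroids~\cite{BKSYY23}. What we add is a
lattice of approximators that yields \emph{exact} submodularity, at a cost
independent of the number of operations performed. Shattering by non-covering
partitions is also studied in learning theory, as fat
shattering~\cite{ABCH97} and in the theory of partial concept
classes~\cite{AHHM21}.

\subsection{Organization of the Paper}

Sec.~\ref{sec-vc} contains the construction and the lower bound on the VC
dimension. Sec.~\ref{sec-impl} derives the results on sketching and learning,
together with the matching upper bounds. Sec.~\ref{sec-open} lists open
questions. The upper bound for real values is in Appendix~\ref{apx-real}.

\section{The VC Dimension of Submodular Partitions}\label{sec-vc}

\subsection{Partitions Induced by a Gap}

A \emph{bundle} is a subset of $[m]=\{1,\ldots,m\}$. A function $f$ on bundles
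is \emph{submodular} if $f(S)+f(S')\ge f(S\cup S')+f(S\cap S')$ for all
$S,S'$. We write $\F_m$ for the class of submodular functions
$f:2^{[m]}\to\{0,1,\ldots,m\}$. No monotonicity is assumed.

\begin{defn}[partitions and shattering~\cite{MPSS09}]
A partition of a universe $U$ is an ordered pair $(T_1,T_2)$ of disjoint
subsets of $U$, whose union may be smaller than $U$. A collection of
partitions shatters $E\subseteq U$ if, for each $E'\subseteq E$, it has a
member with $T_1\cap E=E'$ and $T_2\cap E=E\setminus E'$. Its VC dimension is
the largest size of a set that it shatters.
\end{defn}

\begin{defn}[VC dimension at gap $\alpha$]
For $\alpha>1$ and $\lambda>0$, each $f\in\F_m$ induces the partition
\[
\bigl(\{S: f(S)\le\lambda\},\ \{S: f(S)\ge\alpha\lambda\}\bigr)
\]
of the universe $2^{[m]}$. We let $\VC(m,\alpha)$ be the maximum, over
$\lambda$, of the VC dimension of the collection of these partitions.
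\end{defn}

Fix an integer $d\ge1$. The following constants depend only on $d$:
\[
t=d^d,\qquad H=\binom{2d}{d},\qquad C_d=4(d+5)\,t^2\,2^H,\qquad
K_d=2(2C_d)^{d+1}.
\]
The rest of this section proves the following theorem.

\begin{thm}\label{thm-vc}
Let $\alpha>1$, and let $k$ be a positive integer with
$k\le m/(K_d\,\alpha^{1+1/d})$. Then $\VC(m,\alpha)\ge 2^k$.
\end{thm}

\subsection{A Lattice of Bounded Height}

Let $I$ be a finite set, which will later index the low bundles. Let $\Sigma$
be the family of all subsets of $I$ of size at most $d$, including the empty
set.

\begin{defn}[closed families]
For $\A\subseteq\Sigma$ let
\[
\A^*=\{b\in\Sigma:\ b\cap a\ne\emptyset\text{ for every }a\in\A\}.
\]
A family is closed if it equals $\B^*$ for some $\B\subseteq\Sigma$.
\end{defn}

The map $*$ reverses inclusion, and it satisfies $\A\subseteq\A^{**}$ and
$(\A\cup\B)^*=\A^*\cap\B^*$. Hence $\A^{***}=\A^*$ for every $\A$, and
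$\A^{**}=\A$ for closed $\A$. A closed family is upward closed within
$\Sigma$. The empty family, which equals $\Sigma^*$, is closed, and so is
$\Sigma$. For closed $\A,\B$ define the closed families
\[
\A\wedge\B=\A\cap\B,\qquad \A\vee\B=(\A\cup\B)^{**}.
\]
They satisfy
\begin{equation}\label{eq-galois}
\A\vee\B\supseteq\A\cup\B,\qquad (\A\vee\B)^*=\A^*\cap\B^*,\qquad
(\A\wedge\B)^*\supseteq\A^*\cup\B^*.
\end{equation}
We need two bounds on closed families. Neither depends on $|I|$.

\begin{claim}\label{clm-minimal}
A closed family has at most $t$ inclusion-minimal members.
\end{claim}

\begin{proof}
Let $\A=\B^*$. Build a tree whose nodes are labeled by members of $\Sigma$,
with $\emptyset$ at the root. A node labeled $a$ is a leaf if $a\in\A$ or
$|a|=d$. Otherwise, choose $b\in\B$ disjoint from $a$, and give the node a
child $a\cup\{i\}$ for each $i\in b$. The tree has depth at most $d$ and each
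node has at most $d$ children, so there are at most $d^d$ leaves.

Let $a_0$ be a minimal member of $\A$. A node labeled $a\subsetneq a_0$ has
$a\notin\A$ and $|a|<d$. The set $b$ chosen at that node meets $a_0$, so some
child is also labeled by a subset of $a_0$. Descending from the root in this
way, we reach a leaf labeled $a_0$.
\end{proof}

The second bound uses the skew version of the Bollob\'as inequality.

\begin{lemma}[\cite{Fra82,Kal84}]\label{lem-skew}
Let $a_1,\ldots,a_h$ and $b_1,\ldots,b_h$ be sets of size at most $d$. If
$a_i\cap b_i=\emptyset$ for all $i$, and $a_i\cap b_j\neq\emptyset$ for all
$i<j$, then $h\le\binom{2d}{d}$.
\end{lemma}

\begin{claim}\label{clm-height}
Every chain $\A_0\subsetneq\A_1\subsetneq\cdots\subsetneq\A_h$ of closed
families has $h\le H$.
\end{claim}

\begin{proof}
For each $i\in[h]$ pick $a_i\in\A_i\setminus\A_{i-1}$. As
$\A_{i-1}=\A_{i-1}^{**}$, some $b_i\in\A_{i-1}^*$ is disjoint from $a_i$. If
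$i<j$ then $a_i\in\A_{j-1}$ and $b_j\in\A_{j-1}^*$, so $a_i$ meets $b_j$. Now
apply Lemma~\ref{lem-skew}.
\end{proof}

\begin{lemma}[a bounded, strictly submodular cost]\label{lem-cost}
There is a function $c$ from closed families to $\{0,1,\ldots,2^H\}$, with
$c(\emptyset)=c(\Sigma)=0$, such that
\[
c(\A)+c(\B)\ \ge\ c(\A\vee\B)+c(\A\wedge\B)+1
\]
whenever neither of $\A,\B$ contains the other.
\end{lemma}

\begin{proof}
Let $\hgt(\A)$ be the largest number of strict inclusions in a chain of closed
families that ends at $\A$. Put $c_0(\A)=2^H-2^{\hgt(\A)}$, which is
nonnegative by Claim~\ref{clm-height}. If $\A$ and $\B$ are incomparable then
$\A\vee\B$ strictly contains both, so
$2^{\hgt(\A\vee\B)}\ge2^{\hgt(\A)}+2^{\hgt(\B)}$. Also
$2^{\hgt(\A\wedge\B)}\ge1$. Thus $c_0$ satisfies the inequality.

Obtain $c$ from $c_0$ by setting its values at $\emptyset$ and $\Sigma$ to
zero. These two families are comparable to all others, so they can appear only
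on the right-hand side, and the inequality is preserved.
\end{proof}

\subsection{From the Lattice to a Submodular Function}\label{subsec-function}

Let $(X_i)_{i\in I}$ be subsets of a finite set $Z$, and let $\mu$ be a
positive integer such that
\begin{equation}\label{eq-overlap}
\Bigl|\bigcap_{i\in a}X_i\Bigr|\le\mu
\qquad\text{for every } a\subseteq I \text{ with } |a|>d.
\end{equation}
Write $X_a=\bigcap_{i\in a}X_i$, with $X_\emptyset=Z$, and let
$X(\A)=\bigcup_{a\in\A}X_a$. The map $\A\mapsto X(\A)$ preserves inclusions
and unions. On closed families it nearly preserves intersections.

\begin{claim}\label{clm-error}
If $\A$ and $\B$ are closed, then at most $t^2\mu$ elements of
$X(\A)\cap X(\B)$ lie outside $X(\A\cap\B)$.
\end{claim}

\begin{proof}
Every element of $X(\A)\cap X(\B)$ lies in $X_a\cap X_b=X_{a\cup b}$ for some
minimal $a\in\A$ and minimal $b\in\B$. By Claim~\ref{clm-minimal} there are at
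most $t^2$ such pairs. If $|a\cup b|\le d$ then $a\cup b\in\A\cap\B$, by
upward closure, and so $X_{a\cup b}\subseteq X(\A\cap\B)$. Otherwise
$|X_{a\cup b}|\le\mu$ by~(\ref{eq-overlap}).
\end{proof}

The items are two disjoint copies of $Z$. We identify a bundle $S$ with the
pair $(P,Q)$ of subsets of $Z$, where $P$ consists of the elements whose first
copy is \emph{in} $S$, and $Q$ of those whose second copy is \emph{not in}
$S$. If $S=(P,Q)$ and $S'=(P',Q')$, then
\[
S\cup S'=(P\cup P',\,Q\cap Q'),\qquad S\cap S'=(P\cap P',\,Q\cup Q').
\]
Let $\eta=2t^2\mu$, and define
\[
\Phi(S,\A)=\eta\, c(\A)+|P\setminus X(\A)|+|Q\setminus X(\A^*)|,
\qquad f_I(S)=\min_{\A\text{ closed}}\Phi(S,\A).
\]

\begin{lemma}[submodularity]\label{lem-sub}
The function $f_I$ is submodular and integer valued, and
$0\le f_I(P,Q)\le\min\{|P|,|Q|\}$.
\end{lemma}

\begin{proof}
Integrality and nonnegativity are clear. The choices $\A=\emptyset$ and
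$\A=\Sigma$ give $\Phi=|P|$ and $\Phi=|Q|$, respectively.

For submodularity it suffices to prove that, for all bundles $S,S'$ and all
closed $\A,\B$,
\begin{equation}\label{eq-joint}
\Phi(S,\A)+\Phi(S',\B)\ \ge\ \Phi(S\cup S',\A\vee\B)+\Phi(S\cap S',\A\wedge\B).
\end{equation}
Indeed, we may then take $\A$ and $\B$ to be the minimizers for $S$ and $S'$.

Put $V=X(\A)$, $V'=X(\B)$, $W=X(\A^*)$ and $W'=X(\B^*)$. The function
$(p,v)\mapsto p(1-v)$ is submodular on $\{0,1\}^2$. Summing over the elements
of $Z$ gives
\begin{align}
|P\setminus V|+|P'\setminus V'|&\ge
|(P\cup P')\setminus(V\cup V')|+|(P\cap P')\setminus(V\cap V')|,\label{eq-P}\\
|Q\setminus W|+|Q'\setminus W'|&\ge
|(Q\cap Q')\setminus(W\cap W')|+|(Q\cup Q')\setminus(W\cup W')|.\label{eq-Q}
\end{align}
To arrive at the right-hand side of~(\ref{eq-joint}) we must make four
replacements:
\begin{align*}
V\cup V'&\ \text{ by }\ X(\A\vee\B), &
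V\cap V'&\ \text{ by }\ X(\A\wedge\B),\\
W\cup W'&\ \text{ by }\ X((\A\wedge\B)^*), &
W\cap W'&\ \text{ by }\ X((\A\vee\B)^*).
\end{align*}

Suppose first that $\A$ and $\B$ are comparable, say $\A\subseteq\B$. Then
$\A\wedge\B=\A$, $\A\vee\B=\B$, $V\subseteq V'$ and $W\supseteq W'$. Each set
is replaced by itself, and the cost terms on the two sides
of~(\ref{eq-joint}) agree. So~(\ref{eq-joint}) holds.

Now suppose that they are incomparable. By~(\ref{eq-galois}), each of the two
unions is replaced by a superset, which cannot increase the right-hand sides
of~(\ref{eq-P}) and~(\ref{eq-Q}). The two intersections are replaced by
$X(\A\cap\B)$ and $X(\A^*\cap\B^*)$. By Claim~\ref{clm-error}, applied to
$\A,\B$ and to $\A^*,\B^*$, each loses at most $t^2\mu$ elements. The
right-hand sides therefore grow by at most $2t^2\mu=\eta$ in total. By
Lemma~\ref{lem-cost}, the cost terms on the left of~(\ref{eq-joint}) exceed
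those on the right by at least $\eta$. So~(\ref{eq-joint}) holds in this case
too.
\end{proof}

Adding an item of the first copy to $S$ changes $f_I$ by $0$ or $1$, and
adding an item of the second copy changes it by $0$ or $-1$. Also $f_I$
vanishes on the empty bundle. Hence $f_I(S)$, plus the number of second-copy
items in $S$, is the rank function of a matroid. In economic terms, $f_I$ is
the utility of a buyer with a matroid rank valuation at prices in $\{0,1\}$.

\subsection{Lower Bounding the VC Dimension}

It remains to choose the sets $X_i$. Random sets will do.

\begin{claim}\label{clm-sets}
Let $k\ge1$ and $q\ge12t$ be integers, and put $s=kq^d$, $\mu=(d+5)k$ and
$N=2^k$. There are subsets $X_1,\ldots,X_N$ of $Z=[s]\times[q]$, each of size
$s$, such that (1) any $d+1$ of them have at most $\mu$ common elements, and
(2) any two of them have at most $s/(2t)$ common elements.
\end{claim}

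\begin{proof}
Let the $X_i$ be the graphs of independent, uniformly random functions from
$[s]$ to $[q]$. We use the Chernoff bound in the form $\Pr[Y\ge R]\le2^{-R}$,
which holds for binomial $Y$ and $R\ge6\,\mathbb{E}Y$.

The number of elements common to $d+1$ given sets is binomial with mean
$sq^{-d}=k$, and $\mu\ge6k$. So (1) fails with probability at most
$N^{d+1}2^{-\mu}=2^{-4k}$. For two given sets the mean is $s/q$, and
$s/(2t)\ge6s/q\ge6k$. So (2) fails with probability at most
$N^22^{-6k}=2^{-4k}$. These probabilities sum to less than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vc}]
Let $q=\lceil C_d\,\alpha^{1/d}\rceil$, so that $q\ge12t$, and take the sets
of Claim~\ref{clm-sets}. Two copies of $Z$ contain
$2kq^{d+1}\le kK_d\,\alpha^{1+1/d}\le m$ items. Our functions ignore any
remaining items. Define
\[
S_i=(X_i,X_i)\quad(i\in[N]),\qquad \lambda=\eta\,2^H=2t^2\mu\,2^H.
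\]
The bundles $S_i$ are distinct by property (2). We show that they are
shattered.

Fix $I\subseteq[N]$. By property (1), the sets $(X_i)_{i\in I}$
satisfy~(\ref{eq-overlap}), so $f_I\in\F_m$ by Lemma~\ref{lem-sub}.

Let $i\in I$. The family $\A=\{\{i\}\}^*=\{a\in\Sigma:i\in a\}$ is closed, and
$\{i\}$ belongs to both $\A$ and $\A^*$. Thus $X_i$ is contained in both
$X(\A)$ and $X(\A^*)$, and
\[
f_I(S_i)\le\eta\,c(\A)\le\lambda.
\]

Let $i\notin I$, and let $\A$ be any closed family. If $\emptyset\in\A$ then
$\A^*$ is empty, and $\Phi(S_i,\A)\ge|X_i|=s$. Otherwise every minimal member
of $\A$ contains an index from $I$. By Claim~\ref{clm-minimal}, $X(\A)$ is
then covered by at most $t$ sets $X_j$ with $j\in I$. By property (2) these
cover at most $s/2$ elements of $X_i$, so $\Phi(S_i,\A)\ge s/2$. Therefore
\[
f_I(S_i)\ \ge\ \frac s2\ =\ \frac{q^d}{C_d}\,\lambda\ \ge\ \alpha\lambda.
\qedhere
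\]
\end{proof}

\section{Implications For Sketching and Learning}\label{sec-impl}

\subsection{Sketches and Learners}

We say that $h$ \emph{$\beta$-approximates} $f$ at $S$ if
$h(S)\le f(S)\le\beta h(S)$.

\begin{defn}[sketches]
A class of functions has $\beta$-sketches of $L$ bits if there is a set of at
most $2^L$ functions such that each $f$ in the class is $\beta$-approximated,
at every bundle, by one of them.
\end{defn}

\begin{defn}[PMAC learning~\cite{BH18}]
A learner receives examples $(S,f(S))$, with the bundles drawn independently
from an unknown distribution $D$, and outputs a function $h$. It learns a
class with factor $\beta$ and parameters $(\epsilon,\delta)$ if the following
holds for every $f$ in the class and every $D$: with probability at least
$1-\delta$, the bundles at which $h$ fails to $\beta$-approximate $f$ have
$D$-measure at most $\epsilon$.
\end{defn}

Our lower bounds place no restriction on running time or on the form of $h$.

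\subsection{From Shattering to Inapproximability}

On a shattered set, an approximation with factor below $\alpha$ determines
exactly which bundles are low.

\begin{obs}\label{obs-reduce}
Let $1\le\beta<\alpha$ and $N=\VC(m,\alpha)$.
\begin{enumerate}
\item Any $\beta$-sketches for $\F_m$ have at least $N$ bits.
\item Learning $\F_m$ with factor $\beta$ and parameters $(\frac14,\frac12)$
requires at least $(N/8-\ln2)/\ln(m+1)$ examples. The same bound holds for the
total number of examples and queries if the learner may also query values of
$f$.
\end{enumerate}
\end{obs}

\begin{proof}
Let $S_1,\ldots,S_N$ be shattered at threshold $\lambda$. For each
$I\subseteq[N]$ fix $f_I\in\F_m$ that is at most $\lambda$ on $S_i$ for
$i\in I$, and at least $\alpha\lambda$ on the other $S_i$. Given $h$, let
$I(h)=\{i:h(S_i)\le\lambda\}$. If $h$ $\beta$-approximates $f_I$ at $S_i$,
then $i\in I(h)$ exactly when $i\in I$. So distinct sets $I$ need distinct
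sketches, which proves the first part.

For the second part, let $D$ be uniform on $S_1,\ldots,S_N$ and let $I$ be
uniformly random. Suppose that the learner sees at most $\ell$ values. Fix its
coins and the sampled bundles, all of which are independent of $I$. It then
has at most $(m+1)^\ell$ possible outputs. An output $h$ succeeds only if
$|I(h)\triangle I|\le N/4$. For fixed $h$ this has probability at most
$e^{-N/8}$, by Hoeffding's inequality. Hence
$(m+1)^\ell e^{-N/8}\ge\frac12$.
\end{proof}

\paragraph*{A matching upper bound.} For a nonnegative submodular $f$ and a
partition $(P,Q)$ of the items, let
\[
F(P,Q)=\min\{f(T):\ P\subseteq T\subseteq[m]\setminus Q\}.
\]
The next lemma says that small partitions witness the values of $f$. The
argument is a standard one, and versions of it appear in~\cite{OS07,RY13}.

\begin{lemma}\label{lem-witness}
The function $F$ is nondecreasing and submodular in each argument when the
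other is fixed. If $f$ is integer valued, then for every bundle $S$ and every
integer $r\ge1$ there are $P\subseteq S$ and $Q\subseteq[m]\setminus S$, each
of size at most $r$, with $F(P,Q)\ge\min\{r,f(S)\}$.
\end{lemma}

\begin{proof}
Monotonicity is clear. If $T$ and $T'$ attain $F(P,Q)$ and $F(P',Q')$, then
$T\cup T'$ is feasible for $(P\cup P',Q\cap Q')$ and $T\cap T'$ is feasible
for $(P\cap P',Q\cup Q')$. Taking $Q=Q'$, or $P=P'$, gives submodularity in
each argument.

Let $g$ be a nonnegative, nondecreasing, integer-valued submodular function on
the subsets of a set $E$. Whenever $g(P)<g(E)$, adding some single element to
$P$ increases $g$ by at least one. So some set of size at most $r$ has value
at least $\min\{r,g(E)\}$. Apply this to $F(\cdot,[m]\setminus S)$ with $E=S$,
noting that $F(S,[m]\setminus S)=f(S)$, to obtain $P$. Then apply it to
$F(P,\cdot)$ with $E=[m]\setminus S$ to obtain $Q$.
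\end{proof}

\begin{lemma}\label{lem-upper}
Let $r\in[m]$ and $M=(m+1)^{2r}$. The class $\F_m$ has $(m/r)$-sketches of
$M\lceil\log_2(m+1)\rceil$ bits. It can be learned with factor $m/r$ from
$\ell=\lceil(M\ln(m+1)+\ln\frac1\delta)/\epsilon\rceil$ examples, in time
polynomial in $\ell$.
\end{lemma}

\begin{proof}
Call a partition $(P,Q)$ \emph{small} if $|P|,|Q|\le r$, and say that it
\emph{fits} $S$ if $P\subseteq S\subseteq[m]\setminus Q$. There are at most
$M$ small partitions. For a table $G$ that assigns each of them a value in
$\{0,\ldots,m\}$, let $h_G(S)$ be the largest entry among the small partitions
that fit $S$. By Lemma~\ref{lem-witness},
\[
\min\{r,f(S)\}\le h_F(S)\le f(S).
\]
Since $f(S)\le m$, the function $h_F$ is an $(m/r)$-approximation at every
bundle. This gives the sketches.

The learner sets $G(P,Q)$ to the least value of an example that $(P,Q)$ fits,
or to $m$ if there is none. Then $G\ge F$, so $h_G\ge h_F$. Also
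$h_G(S)\le f(S)$ for every example $S$. Thus $h_G$ is an
$(m/r)$-approximation at all the examples. There are at most $(m+1)^M$ tables.
The probability that one with error above $\epsilon$ is correct on all the
examples is at most $(m+1)^Me^{-\epsilon\ell}\le\delta$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
Fix $0<\gamma<1$. The least number of bits in $m^\gamma$-sketches for $\F_m$
is
\[
2^{\,m^{1-\gamma\pm o(1)}}.
\]
So is the least number of examples needed to learn $\F_m$ with factor
$m^\gamma$ and parameters $(\frac14,\frac12)$. For the factor $m$,
$O(m^2\log m)$ bits, or examples, suffice.
\end{thm}

\begin{proof}
The upper bounds are Lemma~\ref{lem-upper} with
$r=\lceil m^{1-\gamma}\rceil$ and with $r=1$. For the lower bounds let
$\alpha=2m^\gamma$. For every fixed $d>\gamma/(1-\gamma)$ and all large $m$,
Theorem~\ref{thm-vc} gives
\[
\log_2\VC(m,\alpha)\ \ge\
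\Bigl\lfloor\frac{m^{1-\gamma-\gamma/d}}{4K_d}\Bigr\rfloor .
\]
As $d$ may be arbitrarily large, Observation~\ref{obs-reduce} completes the
proof.
\end{proof}

Letting $d$ grow slowly with $m$ gives an explicit bound for polynomial
resources.

\begin{cor}\label{cor-poly}
Sketching $\F_m$ with polynomially many bits requires a factor of at least
$m^{1-O(1/\log\log m)}$. So does learning $\F_m$ from polynomially many
examples and value queries.
\end{cor}

\begin{proof}
Take $d=\lfloor\frac14\log_2\log_2m\rfloor$ and $\alpha=m^{1-2/d}$. Then
$4^d\le\sqrt{\log_2m}$, so $\log_2K_d=O(d\,4^d)=o((\log m)/d)$. Also
$\alpha^{1+1/d}\le m^{1-1/d}$. For large $m$, Theorem~\ref{thm-vc} therefore
applies with $k=\lfloor m^{1/(2d)}\rfloor=\omega(\log m)$. Now use
Observation~\ref{obs-reduce}.
\end{proof}

\paragraph*{The real-valued case.} These lower bounds apply to the class of
all nonnegative submodular functions, since it contains $\F_m$. The upper
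bound of Lemma~\ref{lem-upper} does not. In Appendix~\ref{apx-real} we show
that every such function has an $(m+1)^{3/2}$-approximation that is described
by $(m+1)^2$ numbers, and that this factor is attainable by a polynomial-time
learner.

\section{Discussion and Open Questions}\label{sec-open}

The $O(\sqrt m)$ guarantees for monotone and for symmetric functions do not
follow from submodularity and nonnegativity alone. Without further structure
the factor is at least nearly linear. We leave the following questions open.

\begin{enumerate}
\item {\bf The exponent for real values.} It lies between $1$ and $\frac32$.
Our construction cannot pass $1$, because its values are integers of size at
most $m$.

\noindent{\bf Conjecture:} \emph{Nonnegative submodular functions can be
learned from polynomially many examples with factor $m^{1+o(1)}$.}

\item {\bf The lower-order term.} The loss in Corollary~\ref{cor-poly} comes
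mainly from the cost in Lemma~\ref{lem-cost}, which is exponential in the
height of the lattice. Is the optimal factor for $\F_m$, with polynomial
resources, at least $m/\mathrm{polylog}(m)$?

\item {\bf Symmetric functions.} Our functions treat a bundle and its
complement very differently, as they must in view of~\cite{BHI12}. Can
lattices of bounded height be used to show that $\sqrt m$ is the right factor
in the symmetric case, or can that factor be improved?
\end{enumerate}

\appendix

\section{An Upper Bound For Real Values}\label{apx-real}

Directed cut functions approximate nonnegative submodular functions only
within $\Theta(m^2)$~\cite{DDSSS13}. We show that their \emph{square roots} do
better. We rely on the following result for monotone functions.

\begin{lemma}[\cite{GHIM09}]\label{lem-ghim}
For every nondecreasing submodular $g$ on at most $m$ items with
$g(\emptyset)=0$, there are weights $y_u\ge0$ such that, for all $S$,
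\[
\sum_{u\in S}y_u\ \le\ g(S)^2\ \le\ m\sum_{u\in S}y_u .
\]
\end{lemma}

Introduce two auxiliary symbols $0$ and $\infty$. For a bundle $S$ let
$S^+=S\cup\{0\}$ and $S^-=([m]\setminus S)\cup\{\infty\}$. For weights
$x_{uw}\ge0$, with $u\in[m]\cup\{0\}$ and $w\in[m]\cup\{\infty\}$, let
$\cut_x(S)=\sum_{u\in S^+}\sum_{w\in S^-}x_{uw}$.

\begin{thm}
For every nonnegative submodular $f$ there are weights $x\ge0$ such that
$\sqrt{\cut_x}$ is an $(m+1)^{3/2}$-approximation of $f$ at every bundle. The
class of all such $f$ can be learned with this factor in polynomial time, from
$O((m^2\log\frac1\epsilon+\log\frac1\delta)/\epsilon)$ examples.
\end{thm}

\begin{proof}
For $w\in[m]$ and $S\subseteq[m]\setminus\{w\}$ let $f_w(S)=F(S,\{w\})$. Let
$f_\infty(S)=F(S,\emptyset)$. By Lemma~\ref{lem-witness} these functions are
nondecreasing and submodular. We first claim that
\begin{equation}\label{eq-rows}
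\max_{w\in S^-}f_w(S)\ \le\ f(S)\ \le\ \sum_{w\in S^-}f_w(S).
\end{equation}
The left inequality holds because $S$ is feasible in each minimum. For the
right one, let $T_w$ attain $f_w(S)$. Then $S=\bigcap_{w\in S^-}T_w$, and
nonnegativity and submodularity give $f(T\cap T')\le f(T)+f(T')$ for all
$T,T'$.

Apply Lemma~\ref{lem-ghim} to $f_w-f_w(\emptyset)$ to obtain weights $y_{uw}$
for $u\in[m]\setminus\{w\}$. Put $y_{0w}=f_w(\emptyset)^2$, and put $y_{ww}=0$
for $w\in[m]$. Let $L_w(S)=\sum_{u\in S^+}y_{uw}$. For $w\in S^-$ we have
\[
L_w(S)\ \le\ f_w(S)^2\ \le\ (m+1)L_w(S),
\]
where the second inequality is Cauchy--Schwarz. Now
$\cut_y(S)=\sum_{w\in S^-}L_w(S)$, and this sum has at most $m+1$ terms.
So~(\ref{eq-rows}) gives $\cut_y(S)\le(m+1)f(S)^2$, as well as
\[
f(S)^2\ \le\ (m+1)\sum_{w\in S^-}f_w(S)^2\ \le\ (m+1)^2\,\cut_y(S).
\]
Taking $x=y/(m+1)$ proves the first statement.

The learner follows the reduction to halfspaces in~\cite{BH18}. It finds
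$x\ge0$ such that
\[
f(S)^2/(m+1)^3\ \le\ \cut_x(S)\ \le\ f(S)^2
\]
for every example $S$, and outputs $\sqrt{\cut_x}$. This is a linear program,
and it is feasible by the first statement. Map each bundle $S$ to the point
formed by the indicator vector of $S^+\times S^-$ and the number $f(S)^2$. The
bundles at which a given $x$ fails are those mapped into a union of two
halfspaces in dimension $(m+1)^2+1$. Such unions have VC dimension $O(m^2)$,
and the union determined by the learner's $x$ contains no example. For a class
of VC dimension $v$, a sample of size
$O((v\log\frac1\epsilon+\log\frac1\delta)/\epsilon)$ meets every member of
measure above $\epsilon$, with probability at least
$1-\delta$~\cite{BEHW89}. The second statement follows.
\end{proof}

\end{document}
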